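\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{When light bosons make the coincidence permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exactly when condensates of free light bosons keep Dark Energy and Dark Matter comparable for all time in a flat Friedmann universe. Let $U(M)$ be the initial potential energy in bosons of mass at most $M$. The ratio of the two dark densities tends to a finite positive constant if and only if $U(M)/M^2$ tends to a finite positive constant $u$ as $M\to0$. The ratio is then $(3u-2+\sqrt{9u^2+4})/4$ in reduced Planck units, whatever the rest of the initial data, and the expansion accelerates for $u>1/2$. The proof rests on a Lyapunov functional of the nonlinear equations.
\end{abstract}

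\maketitle

Can light bosons supply both Dark Matter (DM) and Dark Energy (DE), in a proportion that does not depend on when we look? Das \cite{das}, building on work with Bhaduri \cite{db}, proposed that they can. In that proposal DM is a Bose-Einstein condensate and DE comes from its quantum potential. For the Gaussian ground state of a frozen gravitational potential one finds $\rho_{DE}=\rho_{DM}/2$ and $\ddot a=0$, for times short compared with the Hubble time. Later work \cite{dss} obtained a $\Lambda$CDM history from a Gaussian ansatz, but in it $\rho_{DM}/\rho_{DE}$ falls as $a^{-3}$ again. Here we let the condensates obey their own wave equations, include their gravity exactly, and determine when the ratio persists.

What is the induced DE in this setting? Put $\hbar=c=8\pi G=1$, with signature $(-+++)$. For real fields obeying $\Box\phi_i=m_i^2\phi_i$, the stress tensor is
\begin{equation}
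T_{\mu\nu}=\sum_i\partial_\mu\phi_i\,\partial_\nu\phi_i-\rho_{DE}\,g_{\mu\nu},
\qquad \rho_{DE}=\frac14\,\Box\sum_i\phi_i^2 .
\label{T}
\end{equation}
A wavefunction $\psi={\cal R}e^{iS}=(\phi_1+i\phi_2)/\sqrt2$ contributes ${\cal R}^2(\Box{\cal R}/{\cal R})+(\partial{\cal R})^2$ to $\rho_{DE}$, and $\Box{\cal R}/{\cal R}$ is the relativistic quantum potential. For homogeneous fields the first term of $T_{\mu\nu}$ is pressureless and the second has $p=-\rho$, so (\ref{T}) is the usual split into dust and vacuum \cite{wands}.

Equation (\ref{T}) also shows that one mass is not enough. For a single field with any normalizable profile in a Friedmann universe, $\rho_{DE}$ is a total divergence and $|\phi\dot\phi|\le\rho/m$. Hence
\[
\Big|\int_{t_1}^{t_2}\!dt\int\rho_{DE}\,a^3d^3x\Big|\le\frac{E(t_1)+E(t_2)}{2m},
\]
where $E$ is the total energy of the field. Averaged over a Hubble time, the DE fraction is at most of order $H/m$. This is the familiar reason why a heavy field acts as dust (see \cite{turner,bfk}).

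Does a range of masses help? Ensembles of fields have been proposed for the coincidence problem \cite{griest,ks,kpw}, and dense or continuous spectra have been studied in \cite{nflation,tower}. The closest work is that of Dienes, Heurtier, Huang, Tait and Thomas \cite{dienes}. They found that towers with power-law masses and abundances admit an epoch of constant abundances, or stasis, which is described by Bessel functions and can accelerate. They also found numerically that it is an attractor. The scaling solution that appears below is theirs. To our knowledge, convergence to it has not been proved, and general spectra have not been classified. We do both.

Take a spatially flat universe with $a(0)=1$ and $H(0)>0$. It contains homogeneous fields of masses $m_i>0$, and a density $\rho_o\ge0$ of separately conserved dust and radiation. The sum over $i$ may be finite, infinite or an integral. The equations are
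\begin{equation}
\ddot\phi_i+3H\dot\phi_i+m_i^2\phi_i=0,\qquad 3H^2=\rho_B+\rho_o,\qquad
\rho_B=\frac12\sum_i(\dot\phi_i^2+m_i^2\phi_i^2),
\label{sys}
\end{equation}
with $\rho_{DM}=\sum_i\dot\phi_i^2$ and $\rho_{DE}=\rho_B-\rho_{DM}$. We assume only $0<\rho_B(0)<\infty$. The vector $(m_i\phi_i,\dot\phi_i)$ evolves by a unitary rotation and a locally Lipschitz damping, so there is a unique global solution. Let a prime denote $d/dN$, where $N=\ln a$, and put
\[
\epsilon=-\frac{H'}{H}=\frac{\rho_{DM}+\rho_o+p_o}{2H^2}\in[0,3],\qquad
U(M)=\frac12\sum_{m_i\le M}m_i^2\,\phi_i(0)^2 .
\]
Thus $\ddot a/a=(1-\epsilon)H^2$. Since $\epsilon\le3$, $N$ runs over $[0,\infty)$.

We call the coincidence \emph{permanent} if the mean of $\rho_{DE}/\rho_B$ over every sufficiently long interval of $N$ lies in a fixed compact subset of $(0,1)$. For $u>0$, let $\epsilon_u$ be the unique root in $(0,3/2)$ of
\begin{equation}
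u=\frac1\epsilon-\frac1{3-\epsilon}.
\label{eps}
\end{equation}
Note that $\epsilon_u<1$ exactly when $u>1/2$.

\begin{theorem}
The following hold for every solution of (\ref{sys}).

(i) The coincidence is permanent if and only if there are $u_1,u_2>0$ with
\begin{equation}
u_1M^2\le U(M)\le u_2M^2\quad\text{for all small }M.
\label{U}
\end{equation}

(ii) The ratio $\rho_{DE}/\rho_{DM}$ tends to a limit in $(0,\infty)$ if and only if $U(M)/M^2$ tends to a limit $u\in(0,\infty)$ as $M\to0$. In that case $\epsilon\to\epsilon_u$ and
\begin{equation}
\frac{\rho_{DE}}{\rho_{DM}}\longrightarrow\frac{3u-2+\sqrt{9u^2+4}}{4}.
\label{ratio}
\end{equation}

(iii) Suppose that (\ref{U}) holds, and that for some $u>0$
\begin{equation}
\int_{M_2}^{M_1}\frac{U(M)}{M^3}\,dM\ge u\ln\frac{M_1}{M_2}-{\rm const},\qquad 0<M_2<M_1\le1 .
\label{mean}
\end{equation}
Then $\limsup_{N\to\infty}\frac1n\int_N^{N+n}\epsilon\,dN\le\epsilon_u+O(1/n)$.
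\end{theorem}

The values $\rho_{DE}=\rho_{DM}/2$ and $\ddot a=0$ of \cite{das} are thus those of the attractor with $u=1/2$, on which they last forever. Every larger $u$ gives lasting acceleration. Part (iii) says that an irregular spectrum accelerates at least as much, on average, as the scale-invariant one with the same mean. By (ii), this bound is sharp.

We begin the proof by restating permanence. Below, $C$ and $c$ are positive constants that may depend on the solution and change from line to line. We have $(\ln a^3\rho_B)'=3\rho_{DE}/\rho_B$, while $a^3\rho_o$ is bounded. So the coincidence is permanent exactly when, for some $\delta>0$,
\begin{equation}
C^{-1}e^{-(3/2-\delta)n}\le\frac{H(N+n)}{H(N)}\le Ce^{-\delta n}\qquad(N,n\ge0).
\label{star}
\end{equation}
Indeed, either property forces $\rho_o/H^2\to0$, after which $\rho_B$ and $H^2$ are interchangeable.

How does one field respond to a nonincreasing $H$? Put $x=m/H$ and $X=(X_1,X_2)=(\phi,\dot\phi/m)$. The energy density of the field is $m^2|X|^2/2$, and
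\begin{equation}
X_1'=xX_2,\qquad X_2'=-xX_1-3X_2,\qquad x'=\epsilon x .
\label{X}
\end{equation}
We need five facts.

(a) \emph{$|X|$ never increases and $a^6|X|^2$ never decreases.} This follows from $(|X|^2)'=-6X_2^2$.

(b) \emph{From any time at which $m\ge3H$, the quantity $a^3|X|^2$ changes by at most a factor of 6.} Let $A=a^3(|X|^2+3X_1X_2/x)$, which lies between $1/2$ and $3/2$ times $a^3|X|^2$. Then $A'=3H'a^3X_1X_2/m$, so $|A'|\le3|H'|A/(2m-3H)$. As $H$ is monotone, $A$ changes by at most a factor of 2.

(c) \emph{If $h\le H\le2h$ for $n$ e-folds and $m\ge\eta h$, with $0<\eta\le1$, then $|X|^2$ is multiplied by at most $\frac75e^{-\eta^2n/14}$.} Let $\gamma=\eta^2h/3$ and $B=m^2|X|^2+\gamma\phi\dot\phi$, which lies between $5/6$ and $7/6$ times $m^2|X|^2$. Using $3H\gamma|\phi\dot\phi|\le3H\dot\phi^2+\gamma m^2\phi^2/2$, we get
\[
\dot B\le-(3H-\gamma)\dot\phi^2-\tfrac12\gamma m^2\phi^2\le-\tfrac37\gamma B .
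\]
The elapsed time is at least $n/2h$, which gives the claim.

If $H$ had a positive limit, (a), (c) and dominated convergence would give $\rho_B\to0$, a contradiction. So $H\to0$. Then (a) and (b), applied to the fields above some fixed mass, give $H\ge c\,a^{-3/2}$. In particular $\int_0^\infty a^{-3}dt<\infty$.

(d) \emph{The solution $X^m$ with $X^m(0)=(1,0)$ obeys $|X_2^m|\le x/3$ and $0\le1-X_1^m\le m^2\int_0^N dN/3H^2$.} The first bound follows from $(a^3X_2)'=-a^3xX_1$, since $|X_1|\le1$ and $x$ is nondecreasing. The second then follows from (\ref{X}).

(e) \emph{Fix $\lambda>0$. As $N\to\infty$, the fields with masses in any set $D\subset(0,\lambda H]$ have energy $\int_D|X^m|^2dU+o(H^2)$ and kinetic energy $\int_D(X_2^m)^2dU+o(H^2)$.} Consider the solution with $\phi(0)=0$ and $\dot\phi(0)=1$. The vector $(m\phi,\dot\phi-a^{-3})$ starts at zero and obeys the same linear equation as $mX$, with the source $(ma^{-3},0)$ added to its time derivative. By (a), its length is at most $m\int_0^\infty a^{-3}dt$. Hence $m|X|\le a^{-3}+Cm\le CH$ for this solution. The part of the fields generated by the initial velocities therefore has energy at most $CH^2\sum_{m_i\le\lambda H}\dot\phi_i(0)^2=o(H^2)$. The triangle inequality in the energy norm gives (e).

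Why can DE not take over when (\ref{U}) holds? Choose $\eta\le1$ with $u_2\eta^2\le1$, and suppose that $h=H(N+L)>H(N)/2$. Apply (e) to the masses up to $\eta h$, and (c) to the others. Ordinary matter decays faster than the bound in (c), so
\[
3h^2\le h^2+o(h^2)+\tfrac{84}5e^{-\eta^2L/14}h^2 .
\]
For a fixed large $L$ this fails at all large $N$. So $H$ at least halves every $L$ e-folds, which is the upper bound in (\ref{star}). That bound and (d) give
\begin{equation}
0\le1-X_1^m\le Cx^2 .
\label{frozen}
\end{equation}
We may therefore fix $\eta_2>0$ such that $X_1^m\ge1/2$ whenever $m\le\eta_2H$.

And why can DE not fade away? Choose $\eta_1>0$ with $u_2\eta_1^2\le u_1\eta_2^2/2$. By (e), at each late time $N$ the shell of masses $\eta_1H<m\le\eta_2H$ carries an energy of at least $cH^2$. Now choose $L$ so that $H(N+L)/H(N)\le\min(\eta_1/\eta_2,\eta_1/3)$ for all $N$. The shells belonging to the times $N,N+L,N+2L,\dots$ are disjoint, and each satisfies $m\ge3H$ one step later. By (a) and (b), $a^3$ times the energy of a shell never falls below $e^{-3L}/6$ of its value at the shell's own time. Writing $E_q$ for the value of $a^3H^2$ at $N+qL$, we obtain
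\[
E_q\ge c\sum_{p<q}E_p,\qquad\text{and so}\qquad E_q\ge c(1+c)^{q-1}E_0 .
\]
This is the lower bound in (\ref{star}).

Conversely, assume (\ref{star}). Then (\ref{frozen}) holds, and (e) gives $3H^2\ge U(\eta_2H)/4-o(H^2)$. This is the upper bound in (\ref{U}). Next fix $\lambda>3$, take $N$ large, and choose $n$ with $3H(N-n)=\lambda H(N)$. Since $\epsilon\le3$, we have $n\ge\frac13\ln(\lambda/3)$. By (b) and (\ref{star}), the fields with $m>\lambda H(N)$ carry an energy of at most
\begin{equation}
18\,e^{-3n}H(N-n)^2\le C\lambda^{-2\delta/3}H(N)^2 ,
\label{tail}
\end{equation}
with $C$ independent of $\lambda$. For large $\lambda$ the lighter fields must carry most of $3H^2$, so (e) gives $U(\lambda H)\ge H^2$. This proves (i).

What does such a universe look like in the far future? We rescale it and classify the limits with a monotone functional, a strategy borrowed from the study of self-similar blow-up \cite{gk}. Assume (\ref{U}), and hence (\ref{star}). For any sequence $N_l\to\infty$, put $h_l=H(N_l)$ and consider
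\[
H(N_l+N)/h_l,\qquad U(h_lM)/h_l^2 .
\]
By the Arzel\`a--Ascoli and Helly theorems, these converge along a subsequence. The first converges locally uniformly, and the second at the continuity points of its limit. The limits obey (\ref{star}) for all real $N$ and (\ref{U}) for all $M>0$.

The modes converge too. In the rescaled variables they solve
\[
X(N)=(1,0)+\int_{-N_l}^Nx(s)\left(X_2(s),\,-e^{-3(N-s)}X_1(s)\right)ds ,
\]
and (\ref{star}) gives $\int^Nx\,ds\le Cx(N)$. The Neumann series is thus an entire series in $m$, dominated by $e^{Cx}$, whose coefficients converge by dominated convergence. Its limit is the solution of (\ref{X}) that tends to $(1,0)$ as $N\to-\infty$.

We now use $H$, $U$ and $X$ for the limiting objects, and define
\[
\av f=2\int_0^\infty f\,\frac{dU(m)}{m^2}.
\]
By (e) and (\ref{tail}), the energy and the kinetic energy pass to the limit. Hence
\begin{equation}
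\av{x^2|X|^2}=6,\qquad\av{x^2X_2^2}=2\epsilon ,
\label{fried}
\end{equation}
where $\epsilon(N)$ is the pointwise limit of the original $\epsilon(N_l+N)$. By bounded convergence, $H'=-\epsilon H$ still holds.

We shall also need $Z=m\,\partial X/\partial m$. It vanishes as $N\to-\infty$ and obeys
\begin{equation}
Z_1'=xZ_2+xX_2,\qquad Z_2'=-xZ_1-3Z_2-xX_1 .
\label{Z}
\end{equation}
Choose $N_m$ with $3H(N_m)=m$, and let $b=\min(1,e^{-3(N-N_m)/2})$. By (a) and (b), the propagator of (\ref{X}) from $s$ to $N$ has norm at most $\sqrt6\,b(N)/b(s)$. Duhamel's formula, (d) and (\ref{star}) then give
\begin{equation}
|X|\le Cb,\qquad|X_2|+|X'|+|Z|\le Cxb,\qquad b\le C(1+x)^{-3/(3-2\delta)} .
\label{env}
\end{equation}
So $x^2b^2$ decays as a power of $x$ at both ends. The measure $dU/m^2$ gives bounded weight to each unit interval of $\ln m$, so $\av{x^2b^2}\le C$. Every integrand that we differentiate below, and its derivative, is bounded by $Cx^2b^2$. This justifies differentiating under the integral and dropping boundary terms.

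Introduce the bounded functions
\[
k=2+\av{xX_1X_2},\qquad j=2-3\av{X_2^2}.
\]
From (\ref{X}) and (\ref{fried}),
\begin{equation}
k'=\epsilon(k+2)-3k,\qquad j'=6(k-j).
\label{kj}
\end{equation}
The first equation reads $(a^3Hk)'=2\epsilon a^3H$, and $a^3H\to0$ as $N\to-\infty$ by (\ref{star}). Choose $L$ such that $H$ at least halves over every $L$ e-folds. Integrating over the last such interval gives $k\ge2e^{-3L}\ln2$. The second equation makes $j$ a weighted mean of past values of $k$, so $j$ has the same lower bound.

Now suppose that the original $U(M)/M^2$ tends to $u$. Every limit then has $U=uM^2$, so $\av f=4u\int f\,dm/m$, and we may integrate by parts in $m$. Applied to $X_2^2$ and to $xX_1X_2$, this gives
\[
\av{X_2Z_2}=0,\qquad\av{x(X_2Z_1+X_1Z_2)}=2-k .
\]
For the opposite combination $W=\av{x(X_2Z_1-X_1Z_2)}$, Eqs. (\ref{X}), (\ref{fried}) and (\ref{Z}) give $W'=(\epsilon-3)W+6$. By (\ref{kj}), $k+2$ obeys the same equation. So $a^3H(W-k-2)$ is constant, and letting $N\to-\infty$ shows that $W=k+2$. It follows that $\av{xX_1Z_2}=-k$. With (\ref{X}), (\ref{fried}) and (\ref{Z}) we now have
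\begin{equation}
\av{Z_2X_2'}=k,\qquad\av{X_2'^{\,2}}=6k-3j-2\epsilon,\qquad
\tfrac12\av{|Z|^2}'=k+2-3\av{Z_2^2}.
\label{three}
\end{equation}

These identities contain a monotone quantity. Define $\theta(s)=(s+2)/3s$, write $\theta$ for $\theta(k)$, and let $Q=\av{(Z_2-\theta X_2')^2}\ge0$. Completing the square in (\ref{three}) gives
\[
\tfrac12\av{|Z|^2}'=-3Q+k+2-6\theta k+3\theta^2(6k-3j-2\epsilon).
\]
By (\ref{kj}), $\epsilon=k'/(k+2)+1/\theta$ and $6k-3j=3k+j'/2$. The terms without derivatives add up to $k+2-6\theta k+9\theta^2k-6\theta$, which vanishes because $3\theta k=k+2$. We are left with
\[
\tfrac12\av{|Z|^2}'=-3Q-\frac{6\theta^2}{k+2}\,k'+\frac32\theta^2j' .
\]
Consider therefore
\begin{equation}
{\cal F}=\frac12\av{|Z|^2}+\frac23\ln\frac kj-\frac4{3k}+\frac2{3j}-\frac j6 .
\label{F}
\end{equation}
It has $\partial_k{\cal F}=6\theta(k)^2/(k+2)$ and $\partial_j{\cal F}=-\frac32\theta(j)^2$, so
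\begin{equation}
{\cal F}'=-3Q-9\,(k-j)\left[\theta(j)^2-\theta(k)^2\right]\le0 .
\label{mono}
\end{equation}
The sign follows because $\theta(s)$ is positive and strictly decreasing for $s>0$. No slow-roll approximation or averaging over oscillations has been used.

When is ${\cal F}$ constant? By (\ref{mono}) this requires $k=j$. Then (\ref{kj}) makes $k$ constant, and also $\epsilon=3k/(k+2)$. For constant $\epsilon$, the mode $X$ depends only on $x$, so $X'=\epsilon Z$. Since $X_1$ runs from 1 to 0 as $m$ runs from 0 to $\infty$,
\[
k-2=\av{X_1X_1'}=\epsilon\av{X_1Z_1}=-2u\epsilon .
\]
Together with $k=2\epsilon/(3-\epsilon)$, this is Eq. (\ref{eps}). Thus ${\cal F}$ is constant only if $H=e^{-\epsilon_uN}$.

Let ${\cal K}$ be the set of all limits $H$ obtained from sequences $N_l\to\infty$. It is compact under locally uniform convergence. It is also invariant under shifting $N$ and renormalizing to $H(0)=1$. By the Neumann series and (\ref{env}), ${\cal F}(0)$ is continuous on ${\cal K}$. Along any element of ${\cal K}$, the function ${\cal F}$ is bounded and monotone, so it has limits at $N=\pm\infty$. Shifting towards either end and passing to a subsequence produces an element of ${\cal K}$ on which ${\cal F}$ is constant and equal to that limit. Both of these elements must be $e^{-\epsilon_uN}$, so the two limits agree. Hence ${\cal F}$ was constant all along, and ${\cal K}$ consists of $e^{-\epsilon_uN}$ alone.

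The original solution therefore has $\epsilon\to\epsilon_u$. As $\rho_o=o(H^2)$, the ratio $\rho_{DE}/\rho_{DM}$ tends to $r=(3-2\epsilon_u)/2\epsilon_u$. Equation (\ref{eps}) becomes $3u(1+2r)=4r(1+r)$, whose positive root is (\ref{ratio}).

Could another spectrum produce a constant ratio? Suppose that $\rho_{DE}/\rho_{DM}\to r\in(0,\infty)$. The coincidence is then permanent, and $\epsilon$ tends to $3/[2(1+r)]$, which equals $\epsilon_u$ for exactly one $u$. Every limit has $H=e^{-\epsilon_uN}$. With $z=x/\epsilon_u$ and $\nu=3/(2\epsilon_u)-1/2>1/2$, its modes are
\[
X_1=\Gamma(\nu+1)(2/z)^\nu J_\nu(z),\qquad x^2X_2^2\propto z^{2-2\nu}J_{\nu+1}(z)^2 .
\]
The second equation of (\ref{fried}) holds at all $N$ for the limiting $U$. By what we have just proved, it also holds for $uM^2$. Let $\sigma$ be the difference of the two measures $dU/m^2$, regarded as a measure in $\ln m$. It has bounded variation on unit intervals, uniformly, and it annihilates every translate in $\ln z$ of $z^{2-2\nu}J_{\nu+1}^2$. The Fourier transform of this integrable function is a Weber--Schafheitlin integral \cite{watson},
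\[
\int_0^\infty z^{1-2\nu-i\omega}J_{\nu+1}(z)^2\,dz=
\frac{\Gamma(2\nu-1+i\omega)\,\Gamma(2-i\omega/2)}
{2^{2\nu-1+i\omega}\,\Gamma(\nu+i\omega/2)^2\,\Gamma(2\nu+1+i\omega/2)} ,
\]
which has no real zero. Wiener's theorem \cite{rudin} states that the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1(\mathbb R)$. The convolution of $\sigma$ with any test function is bounded and annihilates this subspace, so it vanishes. Hence $\sigma=0$, and every limit has $U=uM^2$. Every sequence of masses tending to zero is eventually of the form $H(N_l)$, so the original $U(M)/M^2$ tends to $u$. This proves (ii).

What if the spectrum is irregular? Take any limit, and let a bar denote the mean over $0\le N\le n$. By (\ref{frozen}) and (\ref{env}), $X_1^2$ differs from the indicator function of $m\le H$ by at most $Cx^2b^2$. Also $k-2=\frac12\av{(X_1^2)'}$. Integrating first in $N$, and then by parts in $m$, we find
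\[
n(\bar k-2)=-\int_{H(n)}^{H(0)}\frac{dU}{m^2}+O(1)
=-2\int_{H(n)}^{H(0)}\frac{U}{m^3}\,dm+O(1)\le-2un\bar\epsilon+O(1).
\]
The last step uses (\ref{mean}), which passes to the limit. On the other hand, (\ref{kj}) gives $\epsilon=[\ln(k+2)]'+3k/(k+2)$, and the last term is concave and increasing in $k$. By Jensen's inequality,
\[
\bar\epsilon\le\frac{3\bar k}{\bar k+2}+O(1/n).
\]
If $\bar\epsilon>\epsilon_u$, the first inequality gives $\bar k\le2-2u\epsilon_u+O(1/n)$. The second, with (\ref{eps}), then gives $\bar\epsilon\le\epsilon_u+O(1/n)$. The constants are the same for all limits, and the upper limit in (iii) is attained on one of them. This completes the proof of the theorem.

The condition on $U$ has a simple meaning: on average, the squared initial amplitudes add up to $4u$ per e-fold of mass. The discrete tower $m_i=m_1/i$, $\phi_i(0)^2=4u/i$ is an example. A geometric tower $m_i=m_0e^{-\beta i}$ with equal amplitudes $f$ has a permanent coincidence but no limiting ratio. By (iii), it accelerates on average whenever $f^2>2\beta$. The ratio (\ref{ratio}) lies between $0.1$ and $10$ for every $u$ between $0.13$ and $6.9$, and the value $7/3$ corresponds to $u=280/153\approx1.8$.

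The result has limits. It concerns homogeneous classical condensates with no separate vacuum energy, and it does not explain why $u$ should be of order one. A coincidence that lasts forever needs masses reaching down to zero; if there is a lowest mass, (b) ends it once $3H$ falls below that mass. The DM on the attractor is too light to bind galaxies. Heavier bosons and baryons can be added without changing the limit, but they eventually dilute away. Nor does the theorem fix when the attractor is reached, so it does not by itself explain the observed onset of acceleration, and we have made no fit to data. Within this setting, our opening question has a complete answer: free light bosons lock DE to DM for all time precisely when their initial energy is distributed scale-invariantly over the lightest masses.

\end{document}
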